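\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\corank}{corank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A superpolynomial Castelnuovo--de Franchis inequality]{Degenerate zeros of one-forms and a superpolynomial Castelnuovo--de Franchis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setlength{\parskip}{.1 in}

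\section{Introduction}

By the theorem of Castelnuovo \cite{cast} and de Franchis \cite{df}, a compact K\"ahler surface with no fibration onto a curve of genus at least $2$ has $p_g\ge 2q-3$. Pareschi and Popa \cite{pp} found the counterpart of this inequality in all dimensions. Let $X$ be a compact K\"ahler manifold of dimension $d\ge 1$ and irregularity $q$. If $X$ has maximal Albanese dimension and no higher irrational pencil, then
\begin{equation}\label{linear}
\chi(\omega_X)\ge q-d .
\end{equation}
They asked how close this is to being optimal. We show that in high dimension it is very far from optimal: $\chi(\omega_X)$ grows faster than every power of $\min\{d,q-d\}$.

\begin{theoremalpha}\label{main}
Let $X$ be a compact K\"ahler manifold of maximal Albanese dimension with no higher irrational pencil. Then
$$\chi(\omega_X)\ge (3/2)^k\qquad\text{for every integer } 0\le k\le d \text{ with } \binom{k+1}{2}<q-d .$$
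In particular, if $q>d$ then
$$\chi(\omega_X)\ \ge\ (3/2)^{\min\left\{d,\ \sqrt{2(q-d)}-\frac32\right\}} .$$
\end{theoremalpha}

Here \emph{maximal Albanese dimension} means that the Albanese image of $X$ has dimension $d$. By a \emph{fibration} we mean a surjective morphism $X\to Y$ with connected fibers onto a normal compact analytic variety, and we write $\tilde Y$ for a smooth K\"ahler model of $Y$. A \emph{higher irrational pencil}, in the terminology of Catanese \cite{catanese}, is a fibration with $0<\dim Y<d$ such that $\tilde Y$ has maximal Albanese dimension and $q(\tilde Y)>\dim Y$. The hypotheses of Theorem \ref{main} are exactly those of (\ref{linear}). The theorem applies in particular when $d<q\le 2d$, a range in which products of theta divisors give manifolds with $\chi(\omega_X)=1$ for all values of $d$ and $q$.

The classical inequality is a bound on the geometric genus, and for this form of the problem our method gives more. It finds the optimal bound for a range of Hodge numbers, and the asymptotically optimal bound for $p_g$ when $q-d$ is small.

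\begin{theoremalpha}\label{hodge}
Under the hypotheses of Theorem \ref{main}:

\noindent
(i) The map $\bigwedge^pH^0(X,\Omega^1_X)\to H^0(X,\Omega^p_X)$ is injective for $p\le 2d-q+1$. In this range, therefore, $h^{p,0}(X)\ge\binom qp$.

\noindent
(ii) The geometric genus satisfies
$$p_g(X)\ \ge\ \binom d0+\binom d1+\dots+\binom d{q-d}.$$
\end{theoremalpha}

The $d$-th symmetric product of a curve of genus $q$ attains equality in (i). It also shows that, by (ii), the least possible value of $p_g(X)$ is $(1+o(1))\binom qd$ when $q-d=o(\sqrt d)$; see \S5.

Both theorems follow from a statement about all manifolds of maximal Albanese dimension. For such a manifold set
$$\delta(X):=\min_{X\to Y}\ \bigl\{\,q-d-(q(\tilde Y)-\dim Y)\,\bigr\},$$
the minimum being taken over all fibrations with $0\le\dim Y<d$ and $\tilde Y$ of maximal Albanese dimension. The map to a point is included. In this notation, Theorem B of \cite{pp} reads $\chi(\omega_X)\ge\delta(X)$.

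\begin{theoremalpha}\label{general}
Let $X$ be a compact K\"ahler manifold of maximal Albanese dimension, and let $\delta=\delta(X)$.

\noindent
(i) If $0\le k\le d$ and $\binom{k+1}2<\delta$, then $\chi(\omega_X)\ge(3/2)^k$.

\noindent
(ii) For $0\le p\le d$, the rank of $\bigwedge^pH^0(X,\Omega^1_X)\to H^0(X,\Omega^p_X)$ is at least
$$\sum_{j=0}^p\binom{\min\{\delta,\ d-p+j\}}{j}\binom d{p-j}.$$
\end{theoremalpha}

If $X$ has no higher irrational pencil, then $q(\tilde Y)=\dim Y$ for each fibration in the definition of $\delta(X)$, so that $\delta=q-d$. This gives the first assertion of Theorem \ref{main}. The second follows because the largest $k$ with $\binom{k+1}2<\delta$ satisfies $(k+\frac32)^2>(k+1)(k+2)\ge2\delta$. Theorem \ref{hodge}(ii) is the case $p=d$ of Theorem \ref{general}(ii). Finally, if $p\le d-\delta+1$ then $d-p+j\ge\delta$ for all $j\ge1$. The sum in Theorem \ref{general}(ii) is then $\sum_j\binom\delta j\binom d{p-j}=\binom qp$, which gives Theorem \ref{hodge}(i).

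The proof of (\ref{linear}) in \cite{pp} applies the Evans--Griffith Syzygy Theorem to a Fourier--Mukai transform. That theorem is sharp for modules \cite{bruns}, so a better bound needs more of the geometry of $X$. We find it in the one-forms that vanish at a single very general point $x$. In \S2 we construct a $\delta$-dimensional space $N$ of such forms, none of whose nonzero members comes from a fibration. For every nonzero $v\in N$, however special, the work of Green and Lazarsfeld \cite{gl2} then identifies $\chi(\omega_X)$ with the dimension of
$$H^0(X,\omega_X)\big/\,v\wedge H^0(X,\Omega^{d-1}_X).$$
Moreover, the degeneracy loci of the forms in $N$ have the expected dimension at $x$. The latter fact, together with the de Rham--Saito lemma, gives Theorem \ref{general}(ii) in \S3. In \S4 we choose $v\in N$ whose Hessian at $x$ has corank at least $k$. The quotient above maps to the Milnor algebra of $v$, and we prove that the image has dimension at least $(3/2)^k$. The commutative algebra needed for this is in the Appendix.

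The earlier bounds closest to ours are the following. The generalized Castelnuovo--de Franchis lemma of Ran \cite{ran} and Catanese \cite{catanese} says that the maps in Theorem \ref{hodge}(i) kill no decomposable element for $p\le d$, and this yields $h^{p,0}(X)\ge p(q-p)+1$. Lazarsfeld and Popa \cite{lp}, followed by Lombardi \cite{lombardi}, obtained inequalities among Hodge numbers from Chern classes on projective space. The quotient displayed above is, up to conjugation, a fiber of their BGG sheaf. The case $p=2$ of Theorem \ref{hodge}(i) is due to Causin and Pirola \cite{cp}. For a \emph{smooth} subvariety of an abelian variety with ample normal bundle, the injectivity in Theorem \ref{hodge}(i) follows from Sommese's Barth--Lefschetz theorem \cite{sommese}; see also \cite{debarre}. Here nothing is assumed about the singularities of the Albanese map or of its image. Zero loci of one-forms enter generic vanishing theory in \cite{gl1}, \S3. Gonz\'alez-Alonso \cite{ga} applied Eagon--Northcott complexes to spaces of one-forms whose degeneracy loci have the expected dimension on all of $X$, and obtained binomial bounds for Hodge numbers when such spaces exist. We need that condition only near one point, where it can always be arranged. Our use of Hessians at a general point is in the spirit of \cite{gh}.

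\section{One-forms vanishing at a very general point}

From now on $X$ is a compact K\"ahler manifold of maximal Albanese dimension, with Albanese map $a:X\to A$. We write
$$V=H^0(X,\Omega^1_X)=H^0(A,\Omega^1_A),\qquad c=q-d,\qquad \delta=\delta(X).$$

The invariant $\delta$ has a geometric meaning. A fibration $X\to Y$ as in its definition induces a surjection $A\to\Alb(\tilde Y)$. A general fiber maps generically finitely into a component of a translate of the kernel, and its image has codimension $c-(q(\tilde Y)-\dim Y)$ there. In particular $0\le\delta\le c$.

For a subtorus $B\subseteq A$, let $a_B:X\to A/B$ be the induced map and let $d_B=\dim a_B(X)$. Let $V_B\subseteq V$ be the space of forms pulled back from $A/B$.

\begin{definition}
A subtorus $B$ is \emph{contracting} if $d_B<d$. A form $v\in V$ is \emph{non-fibered} if it lies in no $V_B$ with $B$ contracting. (As $A$ is contracting, such a form is nonzero.)
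\end{definition}

Let $X^*$ be the set of points at which the differential of $a_B$ has rank $d_B$ for every subtorus $B$. Since $A$ has only countably many subtori, $X\smallsetminus X^*$ is a countable union of proper closed analytic subsets.

\begin{lemma}\label{subtori}
If $B$ is contracting, then $\dim V_B-d_B\le c-\delta$.
\end{lemma}
\begin{proof}
Let $X\to Y\to a_B(X)$ be the Stein factorization. The map $\tilde Y\to A/B$ is generically finite onto its image, and this image generates $A/B$. Hence $\tilde Y$ has maximal Albanese dimension, $\dim Y=d_B<d$, and $q(\tilde Y)\ge\dim V_B$. The claim follows from the definition of $\delta$.
\end{proof}

We use two theorems of Green and Lazarsfeld on the closed analytic sets $S^i=\{\alpha\in\Pic^0(X)\mid H^i(X,\alpha)\ne0\}$.
\begin{itemize}
\item (\cite{gl2}, Corollary 3.3.) Let $0\neq \xi\in H^1(X,\OO_X)$. For all small $t\ne0$, the group $H^i(X,\exp(t\xi))$ is isomorphic to the $i$-th cohomology of the complex $(H^\bullet(X,\OO_X),\cup\,\xi)$.
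\item (\cite{gl2}, Theorem 0.1; see also \cite{pp}, \S4.) Each irreducible component of $S^i$ is a translate of a subtorus $T\subseteq\Pic^0(X)$, and the image of $X$ under $X\to A\to\widehat T$ has dimension at most $i$.
\end{itemize}

\begin{proposition}\label{nonfibered}
Let $v\in V$ be non-fibered.

\noindent
(i) If $v$ vanishes at $x\in X^*$, then $x$ is an isolated zero of $v$.

\noindent
(ii) The quotient $H^0(X,\omega_X)/\,v\wedge H^0(X,\Omega_X^{d-1})$ has dimension $\chi(\omega_X)$.
\end{proposition}
\begin{proof}
(i) This is the usual tangency argument for subvarieties of tori (cf.\ \cite{ran}, \cite{debarre}). Suppose that the zero set of $v$ has a positive-dimensional irreducible component $Z$ through $x$. For $m\gg0$ the image of
$$Z^{2m}\longrightarrow A,\qquad (x_1,x_1',\dots,x_m,x_m')\longmapsto\sum_i\bigl(a(x_i)-a(x_i')\bigr)$$
is a subtorus $B$. The invariant form $v$ pulls back to zero on the smooth locus of $Z^{2m}$. Thus $v|_B=0$, that is, $v\in V_B$. The map $a_B$ is constant on $Z$, so its differential at $x$ has rank less than $d$. Since $x\in X^*$, this means that $B$ is contracting, a contradiction.

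(ii) We have $\chi(\omega_X)=\sum_i(-1)^{d-i}h^{i,0}(X)$. It therefore suffices to show that the complex $(H^0(X,\Omega^\bullet_X),v\wedge)$ is exact in every degree $i<d$. Its conjugate is $(H^\bullet(X,\OO_X),\cup\,\bar v)$. If exactness fails in degree $i<d$, then $\exp(t\bar v)\in S^i$ for all small $t$. Hence $\bar v$ is tangent to a component $T$ of $S^i$ through the origin, and $T$ is a subtorus. Write $\widehat T=A/B$. Then $v\in V_B$ and $d_B\le i<d$, again a contradiction.
\end{proof}

Suppose that $v\in V$ vanishes at $x$, and that $z_1,\dots,z_d$ are coordinates centered at $x$. Locally $v=df$, since $v$ is closed. We denote by $\Hess(v)$ the symmetric matrix $(\partial_i\partial_jf(x))$. We denote by $\ell(v)$ the row of $d$ linear forms in $z_1,\dots,z_d$ given by the linear parts of $\partial_1f,\dots,\partial_df$. The common zero set of the entries of $\ell(v)$ is $\ker\Hess(v)\subseteq\CC^d$.

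\begin{proposition}\label{point}
There exist a point $x\in X$, coordinates $z_1,\dots,z_d$ centered at $x$ whose differentials belong to $V$, and a $\delta$-dimensional space $N\subseteq V$ of forms vanishing at $x$, with the following properties.

\noindent
(a) Every nonzero $v\in N$ is non-fibered.

\noindent
(b) For each $r\ge1$, the set $\Sigma_r=\{[v]\in\PP(N)\mid\corank\Hess(v)\ge r\}$ has codimension at least $r$ in the projective space $\PP(N)$ of lines in $N$. In particular it is empty for $r\ge\delta$.

\noindent
(c) Let $v_1,\dots,v_\delta$ be a general basis of $N$, and let $L_u$ be the $u\times d$ matrix with rows $\ell(v_1),\dots,\ell(v_u)$. For $1\le u\le\min\{\delta,d\}$, the locus in $\CC^d$ where $L_u$ has rank less than $u$ has dimension at most $u-1$.
\end{proposition}
\begin{proof}
If $\delta=0$, any point of $X^*$ will do, so assume $\delta\ge1$. Fix $x_0\in X^*$. The forms vanishing at $x_0$ make up a space of dimension $c$. For $B$ contracting, those that lie in $V_B$ make up a subspace of dimension $\dim V_B-d_B$, which is at most $c-\delta$ by Lemma \ref{subtori}. There are countably many $B$. We can therefore choose a $\delta$-dimensional space $N_0$ of forms vanishing at $x_0$ such that $N_0\cap V_B=0$ for all contracting $B$.

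On a small ball $\Delta$ around $x_0$, take coordinates $z_1,\dots,z_d$ with $dz_i\in V$. Write a basis of $N_0$ as $df_1,\dots,df_\delta$ on $\Delta$. For $\lambda\in\CC^\delta$ and $y\in\Delta$, set $f_\lambda=\sum\lambda_jf_j$ and
$$\Phi(y,\lambda):=df_\lambda-\sum_{i=1}^d\partial_if_\lambda(y)\,dz_i\ \in V.$$
Then $N(y):=\Phi(y,\CC^\delta)$ is a $\delta$-dimensional space of forms vanishing at $y$, and $N(x_0)=N_0$. For each contracting $B$, the condition $N(y)\cap V_B\ne0$ defines a closed analytic subset of $\Delta$ that misses $x_0$. Let $E$ be the union of these subsets and of $\Delta\smallsetminus X^*$. It is a countable union of proper closed analytic subsets of $\Delta$. For $y\notin E$, every nonzero form in $N(y)$ is non-fibered. By Proposition \ref{nonfibered}(i), it has an isolated zero at $y$.

Now regard $\Phi$ as a holomorphic map on $\Delta\times(\CC^\delta\smallsetminus\{0\})$. In the basis $df_j,dz_i$ it is given by $(y,\lambda)\mapsto(\lambda,-\nabla f_\lambda(y))$. The kernel of its differential at $(y,\lambda)$ is thus the kernel of the Hessian of $f_\lambda$ at $y$. Let $D_r$ be the analytic set where this kernel has dimension at least $r$, and let $D$ be an irreducible component of $D_r$.

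Suppose first that $D$ has codimension less than $r$. Then $\ker d\Phi$ meets the tangent space of $D$ nontrivially at every smooth point. Let $D'$ be the dense open set of smooth points at which $\Phi|_D$ has its maximal rank. By the constant rank theorem, the fiber of $\Phi$ through a point $(y,\lambda)\in D'$ has positive dimension there. Since $\lambda$ is constant along this fiber, $y$ is a non-isolated zero of the form $\Phi(y,\lambda)$. Hence $D'$ projects into $E$. By Baire's theorem and the irreducibility of $D$, all of $D$ projects into $E$.

Suppose next that $D$ has codimension at least $r$. Applying Sard's theorem to the strata of $D$, we see that its fiber over $y$ has dimension at most $\delta-r$ for all $y$ outside a set of measure zero.

There are countably many components $D$ in all. Choose $x\in\Delta$ outside $E$ and outside these null sets, put $N=N(x)$, and center the coordinates at $x$. Then (a) and (b) hold.

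For (c), let $U=\langle v_1,\dots,v_u\rangle$. Apart from the origin, the locus in question is the union of the spaces $\ker\Hess(v)$ for $[v]\in\PP(U)\cap\Sigma_1$. As $U$ is general, (b) gives $\dim(\PP(U)\cap\Sigma_r)\le u-1-r$. So the kernels of dimension exactly $r$ sweep out a set of dimension at most $u-1$.
\end{proof}

\section{The de Rham--Saito lemma and Hodge numbers}

In this section and the next we keep the point $x$, the coordinates $z_i$ and the basis $v_1,\dots,v_\delta$ of Proposition \ref{point}. We write $(\OO,\mm)$ for the local ring of $X$ at $x$.

Let $1\le u\le\min\{\delta,d\}$. The coefficients of $v_1\wedge\dots\wedge v_u$ lie in $\mm^u$, and their terms of degree $u$ are the maximal minors of $L_u$. By Proposition \ref{point}(c), the tangent cone at $x$ to the zero set of $v_1\wedge\dots\wedge v_u$ has dimension at most $u-1$. The coefficients therefore generate an ideal of height at least $d-u+1$ in the regular ring $\OO$. The de Rham--Saito lemma (Theorem \ref{saito}) now shows that if a germ $\tau$ of a form of degree at most $d-u$ is killed by $v_1\wedge\dots\wedge v_u$, then $\tau=\sum_{i\le u} v_i\wedge\eta_i$. Since the $v_i$ vanish at $x$, we obtain
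\begin{equation}\label{division}
v_1\wedge\dots\wedge v_u\wedge\tau=0\ \text{ and }\ \deg\tau\le d-u\quad\Longrightarrow\quad\tau(x)=0.
\end{equation}
This holds trivially for $u=0$ as well.

For $I\subseteq\{1,\dots,\delta\}$ and $J\subseteq\{1,\dots,d\}$, let $v_I$ and $dz_J$ be the corresponding wedge products. We set $\max\emptyset=0$.

\begin{proposition}\label{independent}
Let $0\le p\le d$. The holomorphic $p$-forms
$$v_I\wedge dz_J,\qquad |I|+|J|=p,\qquad \max I\le d-p+|I|,$$
are linearly independent.
\end{proposition}
\begin{proof}
Write a nontrivial relation as $\sum_Iv_I\wedge\tau_I=0$, where the $\tau_I$ are combinations of the $dz_J$ with constant coefficients. Order the sets $I$ by the lexicographic order of their indicator vectors in $\{0,1\}^\delta$. Let $I$ be the smallest set with $\tau_I\ne0$, and put $u=\max I$. Then $u\le\min\{\delta,d\}$ and $\deg\tau_I=p-|I|\le d-u$.

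Multiply the relation by $v_{\{1,\dots,u\}\smallsetminus I}$. The term indexed by $I'$ can survive only if $I'\cap\{1,\dots,u\}\subseteq I$. If this inclusion is strict, then $I'$ is smaller than $I$, and so $\tau_{I'}=0$. Hence each surviving term with $I'\ne I$ has $v_{I'}=v_I\wedge v_{I'\smallsetminus I}$, where the last factor vanishes at $x$. We arrive at
$$v_1\wedge\dots\wedge v_u\wedge(\tau_I+\tau')=0,\qquad\tau'(x)=0.$$
By (\ref{division}) we get $\tau_I(x)=0$. As $\tau_I$ has constant coefficients, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
The forms in Proposition \ref{independent} are products of elements of $V$. The sets $I$ of cardinality $j$ that occur are all the $j$-element subsets of $\{1,\dots,\min\{\delta,d-p+j\}\}$, and for each of them there are $\binom d{p-j}$ choices of $J$.
\end{proof}

\section{Milnor algebras and the holomorphic Euler characteristic}

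We now show that a single degenerate zero forces $\chi(\omega_X)$ to be exponentially large in the corank of the Hessian.

\begin{theorem}\label{corank}
If $v\in N$ is nonzero and $\Hess(v)$ has corank $r$, then $\chi(\omega_X)\ge(3/2)^r$.
\end{theorem}
\begin{proof}
Note that $r\le\min\{\delta,d\}$, by Proposition \ref{point}(b). Let $\mathfrak j\subset\OO$ be the ideal generated by the $d$ coefficients of $v$, and let $R=\OO/\mathfrak j$ be the Milnor algebra. Consider the linear map
$$H^0(X,\omega_X)\longrightarrow R,\qquad g\,dz_1\wedge\dots\wedge dz_d\longmapsto g \bmod\mathfrak j,$$
and call its image $W$. The map kills $v\wedge H^0(X,\Omega_X^{d-1})$. Since $v$ is non-fibered, Proposition \ref{nonfibered}(ii) gives $\chi(\omega_X)\ge\dim W$.

The associated graded ring $G=\bigoplus_t\mm^tR/\mm^{t+1}R$ is a quotient of $S=\CC[z_1,\dots,z_d]$. For $1\le u\le r$, let $M_u\subseteq S_u$ be the span of the maximal minors of $L_u$, and let $M_0=\CC$. Denote by $\rho_u$ the dimension of the image of $M_u$ in $G_u$. For $|J|=d-u$, the canonical form $v_1\wedge\dots\wedge v_u\wedge dz_J$ has its coefficient in $\mm^u$, and the terms of degree $u$ of these coefficients span $M_u$. So the $u$-th graded piece of $W$, for the filtration induced from $R$, has dimension at least $\rho_u$. Therefore
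\begin{equation}\label{rho}
\chi(\omega_X)\ \ge\ \rho_0+\rho_1+\dots+\rho_r .
\end{equation}

We bound the right-hand side by estimating the length of $R/\mm^{t+1}R$ in two ways. By Proposition \ref{point}(c), Proposition \ref{spanning} of the Appendix applies to $L_r$. It provides linear forms $y_1,\dots,y_r$ such that
$$S_{\le t}=\sum_{u=0}^tM_u\cdot\CC[y_1,\dots,y_u]_{\le t-u}\qquad\text{for }0\le t\le r.$$
There are $\binom tu$ monomials of degree at most $t-u$ in $u$ variables. Passing to $G$, we find that the length is at most $\sum_u\rho_u\binom tu$. On the other hand, by Lemma \ref{length} it is at least $\sum_{i\le t}\binom ri$. Thus
\begin{equation}\label{compare}
\sum_{u=0}^r\rho_u\binom tu\ \ge\ \sum_{i=0}^t\binom ri
\end{equation}
for $0\le t\le r$. For $t\ge r$ the left-hand side is nondecreasing in $t$ and the right-hand side is constant, so (\ref{compare}) holds for all $t\ge0$.

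Multiply (\ref{compare}) by $2^{-t-1}$ and sum over $t\ge0$. Since $\sum_{t\ge0}\binom tu2^{-t-1}=1$ and $\sum_{t\ge i}2^{-t-1}=2^{-i}$, the result is
$$\sum_{u=0}^r\rho_u\ \ge\ \sum_{i=0}^r\binom ri2^{-i}=(3/2)^r.$$
Together with (\ref{rho}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
For $0\le k\le d$, the symmetric $d\times d$ matrices of corank at least $k$ form an irreducible cone of codimension $\binom{k+1}2$. Its preimage in $N$ under the linear map $v\mapsto\Hess(v)$ contains the origin, and so has dimension at least $\delta-\binom{k+1}2>0$. Hence some nonzero $v\in N$ has a Hessian of corank $r\ge k$, and Theorem \ref{corank} applies.
\end{proof}

\section{Further results and remarks}

\noindent
{\bf An application of Theorem \ref{general}.}
Ein and Lazarsfeld \cite{el} proved that if $X$ has maximal Albanese dimension and $\chi(\omega_X)=0$, then its Albanese image is fibered by tori. Corollary 5.1 of \cite{pp} extends this to fibers whose codimension in a subtorus is at most $\chi(\omega_X)$. As long as $\chi(\omega_X)$ is not exponentially large in $d$, the codimension can be lowered to the order of $(\log\chi(\omega_X))^2$.

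\begin{corollary}
Let $X$ be a compact K\"ahler manifold of maximal Albanese dimension with $\chi(\omega_X)<(3/2)^d$. Let $k\geq 0$ be the least integer with $\chi(\omega_X)<(3/2)^k$. Then there is a fibration $X\to Y$, with $0\le\dim Y<d$, whose general fiber maps generically finitely onto a subvariety of codimension at most $\binom{k+1}2$ in a translate of a subtorus of $\Alb(X)$.
\end{corollary}
\begin{proof}
We have $k\le d$, so Theorem \ref{general}(i) forces $\delta(X)\le\binom{k+1}2$. Now use the description of $\delta(X)$ at the beginning of \S2.
\end{proof}

\noindent
{\bf Subvarieties of simple abelian varieties.}
Theorem \ref{general} gives bounds for these with no condition on their singularities or on their Albanese varieties.

\begin{corollary}
Let $Z$ be an irreducible subvariety of dimension $d$ of a simple abelian variety of dimension $g$, with $0<d<g$. Let $X$ be a desingularization of $Z$. Then $h^{p,0}(X)\ge\binom gp$ for $p\le2d-g+1$, and
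$$p_g(X)\ge\sum_{j=0}^{g-d}\binom dj,\qquad \chi(\omega_X)\ge(3/2)^{\min\left\{d,\ \sqrt{2(g-d)}-\frac32\right\}}.$$
\end{corollary}
\begin{proof}
Let $F$ be a general fiber of a fibration $X\to Y$ with $\dim Y<d$. Its image has positive dimension, and hence generates the ambient simple abelian variety. The $g$ independent one-forms of the latter therefore stay independent on $F$, whereas the one-forms coming from $\tilde Y$ restrict to zero. This gives $q(X)\ge q(\tilde Y)+g$, and so $\delta(X)\ge g-d$. The bounds in Theorem \ref{general} are nondecreasing in $\delta$, and we conclude as in the Introduction.
\end{proof}

\noindent
{\bf An example.}
Let $X=\Theta_1\times\dots\times\Theta_c$, where each $\Theta_i$ is a smooth theta divisor of positive dimension in a principally polarized abelian variety. Then $q-d=c$ and $\chi(\omega_X)=1$, and every pair $(d,q)$ with $d<q\le2d$ arises in this way. For $c\ge2$ the projections are higher irrational pencils. Thus for $q=2d$, say, the absence of such pencils raises the lower bound for $\chi(\omega_X)$ from at most $1$ to at least $(3/2)^{\sqrt{2d}-3/2}$.

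\noindent
{\bf Optimality.}
Let $X$ be the $d$-th symmetric product of a curve of genus $q>d$. Then $\bigwedge^pH^0(X,\Omega^1_X)\cong H^0(X,\Omega^p_X)$ for all $p\le d$ \cite{macdonald}. Hence $X$ has maximal Albanese dimension and no higher irrational pencil, and
$$h^{p,0}(X)=\binom qp\quad(p\le d),\qquad\chi(\omega_X)=\binom{q-1}d.$$
So the bound in Theorem \ref{hodge}(i) is always attained. Its range cannot be enlarged in general: Schoen's surfaces \cite{schoen}, \cite{cmr} have no higher irrational pencil, while $q=4$ and $p_g=5<\binom42$. As for Theorem \ref{hodge}(ii), for $c=q-d\le d$ we have
$$\binom dc\Big/\binom qd=\prod_{i=0}^{c-1}\Bigl(1-\frac c{d+c-i}\Bigr)\ \ge\ 1-\frac{c^2}{d+1}.$$
The least geometric genus under the hypotheses of Theorem \ref{main} therefore lies between $\bigl(1-\frac{c^2}{d+1}\bigr)\binom qd$ and $\binom qd$.

We do not determine the least value of $\chi(\omega_X)$. Theorem \ref{main} is a result about high dimension. It improves on (\ref{linear}) whenever $67\le q-d<(3/2)^d$, because $(3/2)^k>\binom{k+2}2$ for $k\ge11$. It says nothing new about surfaces, for which equality in (\ref{linear}) is excluded for $q\ge5$ by \cite{mpp} and \cite{dl}. The square root in the exponent comes from the $\binom{k+1}2$ conditions needed to produce a Hessian of corank $k$. The symmetric products suggest that the true bound is at least exponential in $\min\{d,q-d\}$, but proving this would seem to require more than one zero of a one-form.

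\section{Appendix: minors and Hilbert functions}

We first state the two standard results on which we rely.

\begin{theorem}[de Rham--Saito lemma, \cite{saito}]\label{saito}
Let $M$ be a free module of finite rank over a Noetherian ring. Let $v_1,\dots,v_u\in M$, and let $\mathfrak a$ be the ideal generated by the coefficients of $v_1\wedge\dots\wedge v_u$. Suppose that $m<\operatorname{depth}\mathfrak a$ and that $\tau\in\bigwedge^mM$ satisfies $v_1\wedge\dots\wedge v_u\wedge\tau=0$. Then $\tau\in\sum_iv_i\wedge\bigwedge^{m-1}M$.
\end{theorem}

\begin{theorem}[Eagon--Northcott \cite{en}; see \cite{eisenbud}, \S A2.6]\label{eagon}
Consider a $u\times d$ matrix of linear forms in a polynomial ring $S$ over $\CC$, with $1\le u\le d$. Suppose that the ideal $I$ of its maximal minors has height at least $d-u+1$. Then the height is exactly $d-u+1$, and the Eagon--Northcott complex is a minimal free resolution of $S/I$. In particular, $S/I$ is Cohen--Macaulay and the $\binom du$ maximal minors are linearly independent.
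\end{theorem}

The next statement says that the minors of a nested sequence of such matrices span all polynomials of low degree, with coefficients involving only a few variables.

\begin{proposition}\label{spanning}
Let $0\le r\le d$, and let $L$ be an $r\times d$ matrix of linear forms in $S=\CC[z_1,\dots,z_d]$. For $1\le u\le r$, let $M_u\subseteq S_u$ be the span of the $u\times u$ minors of the first $u$ rows, and let $I_u$ be the ideal they generate. Put $M_0=\CC$. Assume that $\dim S/I_u\le u-1$ for $1\le u\le r$. Then, for general linear forms $y_1,\dots,y_r$,
$$S_t=\sum_{u=0}^tM_u\cdot\CC[y_1,\dots,y_u]_{t-u}\qquad\text{for }0\le t\le r.$$
\end{proposition}
\begin{proof}
Let $1\le u\le r$. By Theorem \ref{eagon}, $S/I_u$ is Cohen--Macaulay of dimension $u-1$. The general forms $y_1,\dots,y_{u-1}$ are a system of parameters for it, hence a regular sequence on it. It follows that $\operatorname{Tor}_1^S(S/I_u,S/(y_1,\dots,y_{u-1}))=0$, that is,
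\begin{equation}\label{tor}
I_u\cap(y_1,\dots,y_{u-1})=(y_1,\dots,y_{u-1})\,I_u .
\end{equation}
The ring $\bar S=S/(y_1,\dots,y_{u-1})$ is a polynomial ring in $d-u+1$ variables, and the image of $I_u$ in it has height $d-u+1$. By Theorem \ref{eagon} again, the $\binom du$ minors remain independent in $\bar S_u$. But $\dim\bar S_u=\binom du$, so they span $\bar S_u$:
\begin{equation}\label{span}
S_u=M_u+\langle y_1,\dots,y_{u-1}\rangle\,S_{u-1}.
\end{equation}

We claim that
\begin{equation}\label{step}
S_1M_u\subseteq M_{u+1}+\langle y_1,\dots,y_u\rangle\,M_u\qquad\text{for }0\le u<r.
\end{equation}
For $u=0$ this is the equality $S_1=M_1$, contained in (\ref{span}). Let $u\ge1$ and $f\in S_1M_u$. Applying (\ref{span}) first in degree $u+1$ and then in degree $u$, we find $g\in M_{u+1}$ and $h\in M_u$ with
$$f-g-y_uh\in(y_1,\dots,y_{u-1}).$$
Expansion along the last row shows that $M_{u+1}\subseteq I_u$, so this element also lies in $I_u$. It has degree $u+1$, and hence by (\ref{tor}) it belongs to $\langle y_1,\dots,y_{u-1}\rangle M_u$. This proves (\ref{step}).

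The proposition follows by induction on $t$: multiply the formula for $S_t$ by $S_1$, and apply (\ref{step}) to each summand.
\end{proof}

Finally, we need a familiar semicontinuity bound for Hilbert--Samuel functions.

\begin{lemma}\label{length}
Let $(\OO,\mm)$ be the ring of convergent power series in $d$ variables. Let $\mathfrak j$ be an ideal generated by $d$ elements of $\mm$ whose linear parts span a space of dimension $d-r$. Then for all $t\ge0$,
$$\dim_\CC\OO/(\mathfrak j+\mm^{t+1})\ \ge\ \sum_{i=0}^t\binom ri .$$
\end{lemma}
\begin{proof}
After a linear change of generators, $d-r$ of them are part of a coordinate system and the other $r$ lie in $\mm^2$. Dividing by the former, we reduce to the case $d=r$ and $\mathfrak j=(g_1,\dots,g_r)\subseteq\mm^2$.

The dimension in question is the corank of a matrix that depends linearly on the Taylor coefficients of the $g_i$ of order at most $\max\{t,2\}$. It therefore takes its minimum on a dense Zariski open subset of the space of these coefficients. So we may assume that the quadratic parts of $g_1,\dots,g_r$ form a regular sequence. They then generate the ideal of initial forms of $\mathfrak j$ (see \cite{vv}). The associated graded ring of $\OO/\mathfrak j$ is thus a complete intersection of $r$ quadrics, and its piece of degree $i$ has dimension $\binom ri$.
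\end{proof}

\end{document}
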